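\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\title[Weights and the cycle map]{An identity for weights and the cycle map of a classifying space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short proof of the theorem of Kameko and Tripathy that, for an odd prime $p$, Chern classes generate a subgroup of index $p$ in $H^4(B(SU(p^2)/\mu_p);\mathbb{Z})\cong\mathbb{Z}$. The divisibility by $p$ is read off from one identity for the weights of a representation of the unitary group. The determination of the cohomology group is included in the proof.
\end{abstract}
\maketitle

\section{Introduction}
\label{section:1}

For a complex reductive group $G$, Totaro \cite{totaro} constructed Chow groups of the classifying space $BG$, together with a cycle map
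\[
cl:CH^iBG\to H^{2i}(BG;\mathbb{Z}).
\]
Classes outside its image are a source of counterexamples to the integral Hodge and Tate conjectures. Torsion examples go back to Atiyah and Hirzebruch \cite{atiyah-hirzebruch}, and non-torsion examples of this kind were found by Pirutka and Yagita \cite{pirutka-yagita} and by Kameko \cite{kameko-tate}. Antieau \cite{antieau} obtained further examples from $SL_8/\mu_2$ and $SL_9/\mu_3$ by a computer calculation of Chern classes, and he conjectured Theorem~\ref{theorem:1.1} below. The conjecture was proved independently by Kameko \cite{kameko} and Tripathy \cite{tripathy}. Our aim is to give a simpler proof.

We work with maximal compact subgroups. Cohomology has integer coefficients, and representations are complex and finite dimensional. We write $\mu_m$ for the group of scalar matrices of order dividing $m$. The \emph{Chern subgroup} of $H^4(BG)$ is the degree $4$ part of the subring generated by the Chern classes of representations of $G$.

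\begin{theorem}\label{theorem:1.1}
Let $p$ be an odd prime and let $G=SU(p^2)/\mu_p$. Then $H^4(BG)\cong\mathbb{Z}$, and its Chern subgroup is $p\cdot H^4(BG)$.
\end{theorem}

For every complex linear algebraic group, $CH^2$ of the classifying space is generated by Chern classes of representations (see \cite{totaro} and \cite[Theorem 2.1]{antieau}). So the theorem has the following consequence.

\begin{corollary}\label{corollary:1.2}
For an odd prime $p$, the cokernel of the cycle map
\[
cl:CH^2B(SL_{p^2}/\mu_p)\to H^4(B(SL_{p^2}/\mu_p))
\]
has order $p$.
\end{corollary}

The main point of the theorem is that the second Chern class of \emph{every} representation of $G$ is divisible by $p$. Kameko and Tripathy both expand a representation as a polynomial in the exterior powers, determine which monomials can occur, derive a product formula for $c_2$ from the Chern character, and apply Lucas' theorem. In the language of Dynkin indices the divisibility is older. It follows from a lemma of Merkurjev \cite[Lemma 11.4]{merkurjev}, whose proof evaluates the index of each Weyl orbit and estimates the $p$-adic valuation of a multinomial coefficient; see also Garibaldi \cite[Section 5]{garibaldi}. Using that lemma, Bermudez and Ruozzi \cite[Section 4.2]{bermudez-ruozzi} computed the greatest common divisor of the Dynkin indices for $SL_n/\mu_{p^r}$. Their result contains the statement of Proposition~\ref{proposition:2.2} below.

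We replace these divisibility arguments by a formula without denominators. If $V$ is a representation of $U(n)$ of degree $d$, with weights $a=(a_1,\dots,a_n)$, then on $BSU(n)$
\[
c_2(V)=\Bigl(d\sum_a a_1-n\sum_a a_1a_2\Bigr)\,c_2(\mathbb{C}^n).
\]
In the situation of the theorem, $p$ divides both $d$ and $n$, so the two sums never have to be evaluated. The formula comes from the symmetry of the weights alone. We do not know of an earlier use of it for this problem.

The remaining ideas are borrowed. Detecting $H^4$ on a circle is the method of \cite{kameko}. The two test elements in Proposition~\ref{proposition:2.2} are those of \cite{bermudez-ruozzi} and \cite{tripathy}. To determine $H^4(BG)$, which \cite{kameko} quotes from \cite[Proposition 2.7]{antieau}, we use a version of Tripathy's comparison with $PU(p)$ \cite[Section 2]{tripathy}. Our version needs only the adjoint representation of $PU(p)$, and no prior computation of $H^4(BPU(p))$.

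Section~\ref{section:2} proves the identity for weights and finds the Dynkin indices of $G$. Section~\ref{section:3} passes to cohomology and proves Theorem~\ref{theorem:1.1}.

\section{Representations}
\label{section:2}

Let $n\geq 2$, and define $\varphi:S^1\to SU(n)$ by
\[
\varphi(z)=\mathrm{diag}(z,z^{-1},1,\dots,1).
\]
If $\varphi(z)$ acts on a representation $V$ of $SU(n)$ or $U(n)$ with eigenvalues $z^{k_1},\dots,z^{k_r}$, the \emph{Dynkin index} of $V$ is
\[
N(V)=\tfrac12(k_1^2+\cdots+k_r^2).
\]
It is additive in $V$, so it extends to virtual representations.

A representation of $U(n)$ has \emph{degree} $d$ if each scalar matrix $z$ acts on it as $z^d$. Its weights $a=(a_1,\dots,a_n)\in\mathbb{Z}^n$ with respect to the diagonal torus then satisfy $a_1+\cdots+a_n=d$. We write $\sum_a$ for the sum over the weights, counted with multiplicity.

\begin{proposition}\label{proposition:2.1}
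If $V$ is a representation of $U(n)$ of degree $d$, then
\[
N(V)=d\sum_a a_1-n\sum_a a_1a_2.
\]
\end{proposition}

\begin{proof}
The multiset of weights is invariant under permutations of the coordinates. Hence
\begin{align*}
N(V)&=\tfrac12\sum_a(a_1-a_2)^2=\sum_a a_1^2-\sum_a a_1a_2,\\
d\sum_a a_1&=\sum_a a_1(a_1+\cdots+a_n)=\sum_a a_1^2+(n-1)\sum_a a_1a_2.
\end{align*}
Subtract the second line from the first.
\end{proof}

From now on, $p$ is a prime and $G=SU(p^2)/\mu_p$. We regard representations of $G$ as representations of $SU(p^2)$ on which $\mu_p$ acts trivially, and we write $R(G)$ for the representation ring.

\begin{proposition}\label{proposition:2.2}
We have $N(R(G))=p\mathbb{Z}$.
\end{proposition}

\begin{proof}
Put $n=p^2$, and let $V$ be an irreducible representation of $G$. By Schur's lemma, there is an integer $d$ such that every $z\in\mu_n$ acts on $V$ as $z^d$. Since $\mu_p$ acts trivially, $p$ divides $d$. The group $U(n)$ is generated by $SU(n)$ and the central circle of scalar matrices, and these subgroups meet in $\mu_n$. So letting every scalar $z$ act as $z^d$ extends $V$ to a representation of $U(n)$ of degree $d$. By Proposition~\ref{proposition:2.1}, $N(V)\in p\mathbb{Z}$.

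For the reverse inclusion, consider the exterior power $\Lambda^p\mathbb{C}^n$ and the virtual representation $\psi^p$ of $U(n)$ with character $z_1^p+\cdots+z_n^p$. The former has degree $p$, and by Newton's identities the latter is a difference of representations of degree $p$. So both define elements of $R(G)$. In their characters at $\varphi(z)$, the nonconstant terms are $\binom{n-2}{p-1}(z+z^{-1})$ and $z^p+z^{-p}$, respectively. Thus
\[
N(\Lambda^p\mathbb{C}^n)=\frac{(p^2-2)(p^2-3)\cdots(p^2-p)}{(p-1)!},
\qquad N(\psi^p)=p^2.
\]
The only factor in the fraction that is divisible by $p$ is $p^2-p=p(p-1)$. Therefore these two indices have greatest common divisor $p$.
\end{proof}

\section{Chern classes}
\label{section:3}

Recall that $BSU(n)$ is $3$-connected and that $H^4(BSU(n))$ is infinite cyclic, generated by $u_n=c_2(\mathbb{C}^n)$. The following relation is standard.

\begin{lemma}\label{lemma:3.1}
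For every representation $V$ of $SU(n)$, we have $c_2(V)=N(V)u_n$.
\end{lemma}

\begin{proof}
In $H^*(BS^1)=\mathbb{Z}[t]$, the total Chern class of $\varphi^*V$ is $\prod_i(1+k_it)$. Since $c_1(V)=0$, we have $\sum_i k_i=0$, and so
\[
\varphi^*c_2(V)=\sum_{i<j}k_ik_j\,t^2=-N(V)t^2.
\]
As $c_2(V)$ is a multiple of $u_n$ and $\varphi^*u_n=-t^2$, the lemma follows.
\end{proof}

Let $\pi:BSU(p^2)\to BG$ be induced by the quotient map.

\begin{proposition}\label{proposition:3.2}
The map $\pi^*:H^4(BG)\to H^4(BSU(p^2))$ is injective, and its image contains $2u_{p^2}$.
\end{proposition}

\begin{proof}
Let $K$ be the Eilenberg--Mac\,Lane space $K(\mu_p,2)$. We have $H^4(K)=0$, because $H_3(K)=0$ by the Hurewicz theorem and $H_4(K)$ is finite. For $n=p$ and $n=p^2$, the central subgroup $\mu_p\subset SU(n)$ gives a fibration
\[
BSU(n)\to B(SU(n)/\mu_p)\to K
\]
with $3$-connected fibre. Its Serre exact sequence reads
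\[
0=H^4(K)\to H^4(B(SU(n)/\mu_p))\to H^4(BSU(n))\xrightarrow{\ \tau_n\ }H^5(K).
\]
In particular, $\pi^*$ is injective and its image is $\ker\tau_{p^2}$.

The representation $\mathrm{End}(\mathbb{C}^p)$ of $U(p)$ has degree $0$ and weights $e_i-e_j$, where the $e_i$ are the standard basis vectors. For these weights $\sum_a a_1a_2=-2$. By Proposition~\ref{proposition:2.1} and Lemma~\ref{lemma:3.1}, its second Chern class on $BSU(p)$ is $2p\,u_p$. The representation descends to $SU(p)/\mu_p$, so $\tau_p(2p\,u_p)=0$.

Let $\Delta:SU(p)\to SU(p^2)$ be the block diagonal map $A\mapsto\mathrm{diag}(A,\dots,A)$. The Whitney formula gives $\Delta^*u_{p^2}=p\,u_p$. Since $\Delta$ is the identity on $\mu_p$, it induces a map between the two fibrations over the identity of $K$. By naturality,
\[
\tau_{p^2}(2u_{p^2})=\tau_p(2\Delta^*u_{p^2})=\tau_p(2p\,u_p)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:1.1}]
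The group $G$ has no nontrivial one-dimensional representation, so $c_1(V)=c_1(\det V)=0$ for all $V$. Hence the Chern subgroup $C\subset H^4(BG)$ is generated by the classes $c_2(V)$. By Lemma~\ref{lemma:3.1} and Proposition~\ref{proposition:2.2},
\[
\pi^*(C)=p\mathbb{Z}\,u_{p^2}.
\]
By Proposition~\ref{proposition:3.2}, $\pi^*$ is injective, and its image contains $2u_{p^2}$ as well as $p\,u_{p^2}$. Since $p$ is odd, $\pi^*$ is an isomorphism onto $\mathbb{Z}\,u_{p^2}$. Therefore $H^4(BG)\cong\mathbb{Z}$ and $C=p\cdot H^4(BG)$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{antieau}
B.~Antieau, \emph{On the integral Tate conjecture for finite fields and representation theory}, Algebr. Geom. \textbf{3} (2016), 138--149; arXiv:1504.04879.

\bibitem{atiyah-hirzebruch}
M.~F.~Atiyah and F.~Hirzebruch, \emph{Analytic cycles on complex manifolds}, Topology \textbf{1} (1962), 25--45.

\bibitem{bermudez-ruozzi}
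H.~Bermudez and A.~Ruozzi, \emph{Degree 3 cohomological invariants of groups that are neither simply connected nor adjoint}, arXiv:1305.2899.

\bibitem{garibaldi}
S.~Garibaldi, \emph{Vanishing of trace forms in low characteristics}, with an appendix by A.~Premet, Algebra Number Theory \textbf{3} (2009), 543--566; arXiv:0712.3764.

\bibitem{kameko-tate}
M.~Kameko, \emph{On the integral Tate conjecture for finite fields}, arXiv:1408.2636.

\bibitem{kameko}
M.~Kameko, \emph{Representation theory and the cycle map of a classifying space}, arXiv:1601.06199.

\bibitem{merkurjev}
A.~Merkurjev, \emph{Rost invariants of simply connected algebraic groups}, Part 2 of S.~Garibaldi, A.~Merkurjev and J.-P.~Serre, \emph{Cohomological invariants in Galois cohomology}, Univ. Lecture Ser. \textbf{28}, Amer. Math. Soc., 2003.

\bibitem{pirutka-yagita}
A.~Pirutka and N.~Yagita, \emph{Note on the counterexamples for the integral Tate conjecture over finite fields}, arXiv:1401.1620.

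\bibitem{totaro}
B.~Totaro, \emph{The Chow ring of a classifying space}, in Algebraic $K$-theory (Seattle, 1997), Proc. Sympos. Pure Math. \textbf{67}, Amer. Math. Soc., 1999, 249--281.

\bibitem{tripathy}
A.~Tripathy, \emph{Further counterexamples to the integral Hodge conjecture}, arXiv:1601.06170.

\end{thebibliography}
\end{document}
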